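\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\F{{\mathcal F}}
\def\T{{\mathcal T}}
\def\cX{{\mathcal X}}
\def\cW{{\mathcal W}}
\def\fa{{\mathfrak a}}

\begin{document}
\title{Entropy and collapsing of projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $\F$-structures, not necessarily polarized, on complex projective
manifolds of arbitrary dimension. It is enough that a family of connected
algebraic groups act non-trivially on some Zariski open subset, and nothing is
required along the complement. The conclusion also passes from the components of
a semistable degeneration to its smooth fibres.

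As a consequence, the following manifolds have minimal entropy zero and collapse
with sectional curvature bounded from below: projective $n$-folds of Kodaira
dimension $n-1$, abelian fibrations and conic bundles with arbitrary singular
fibres, iterated blow-ups of toric manifolds, Fano and Calabi--Yau hypersurfaces
of projective space and, by the recently proved SYZ conjecture, compact
hyperk\"ahler manifolds with $b_2\geq5$.

The main tool is a birational invariance theorem: the existence of an
$\F$-structure preserving a normal crossings divisor depends only on the
complement of the divisor.
\end{abstract}

\maketitle

\section{Introduction}

An $\F$-structure, in the sense of J. Cheeger and M. Gromov \cite{G,CG}, is a
system of commuting local torus actions, each defined up to a finite covering.
G. Paternain and J. Petean \cite{PP1} showed that such a structure on a closed
manifold $M$ has two consequences, even when the actions have fixed points.
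First, the {\it minimal entropy} ${\bf h}(M)$, the infimum of the topological
entropy of the geodesic flow over metrics of volume one, is zero. Second, $M$
{\it collapses with curvature bounded from below}: it carries metrics with
sectional curvature $\geq-1$ and arbitrarily small volume.

For compact K\"ahler surfaces the existence problem is decided by the Kodaira
dimension $\kappa$. By \cite{PP2} there is an $\F$-structure exactly when
$\kappa\neq2$, the obstruction coming from C. LeBrun's computation of the Yamabe
invariant \cite{L}. The substantial case of the construction is that of elliptic
surfaces \cite{PP1}, and it relies on knowing their singular fibres.

Much less has been available in higher dimensions. In \cite{PP3}, $\F$-structures
are built by hand on a few manifolds of Kummer type, one of them a Calabi--Yau
threefold. C. Neofytidis and W. Zhang \cite{NZ} proved that a projective $n$-fold
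with $n-3\leq\kappa\leq n-1$ has zero simplicial volume, which is a necessary
condition for ${\bf h}=0$. Two difficulties stand in the way of extending the
methods used for surfaces. The singular fibres of an elliptic or abelian
fibration over a base of large dimension are not classified. Moreover, birational
models are no longer related by connected sums, but by blow-ups and blow-downs
along centres which bear no relation to the local actions. Our first result
overcomes both. All varieties are defined over $\C$.

\medskip

\noindent{\bf Theorem A.} {\it Let $X$ be a smooth projective variety, let
$U\subset X$ be a non-empty Zariski open subset and let $f:U\to B$ be a dominant
morphism. Suppose that one of the following holds:
\begin{enumerate}
\item a smooth group scheme of finite type over $B$, with connected fibres, acts
non-trivially on $U$ over $B$;
\item $f$ is smooth and proper, and its fibres have finite unramified coverings
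by abelian varieties of positive dimension.
\end{enumerate}
Then $X$ admits an $\F$-structure.}

\medskip

The group may vary with the point of $B$, and the action need not extend to $X$.
Our second result reaches manifolds on which no such action is visible until they
degenerate.

\medskip

\noindent{\bf Theorem B.} {\it Let $t:\cX\to\Delta$ be a proper holomorphic map
from a complex manifold to the disc, whose central fibre is a reduced simple
normal crossings divisor $X_1+\dots+X_m$ with projective components. Suppose that
each $X_i$ contains an open set as in Theorem A which misses the other
components. Then the nearby smooth fibres admit $\F$-structures.}

\medskip

We call a rational map {\it almost holomorphic} if it restricts to a proper
morphism between dense Zariski open sets. The two theorems give:

\medskip

\noindent{\bf Theorem C.} {\it The following manifolds admit $\F$-structures.
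Hence they have minimal entropy zero and collapse with curvature bounded from
below.
\begin{enumerate}
\item Smooth projective $n$-folds with $\kappa=n-1$.
\item Smooth projective varieties with an almost holomorphic fibration whose
general fibre has a non-zero holomorphic vector field.
\item Smooth projective varieties with a birational morphism onto a normal
projective variety carrying a non-trivial $\C^*$-action.
\item Compact hyperk\"ahler manifolds which deform to a projective one with a
Lagrangian fibration.
\item Smooth members of a base point free system $|D_1+\dots+D_d|$ on a smooth
projective toric variety of dimension $\geq2$, where the $D_i$ are distinct
invariant prime divisors.
\end{enumerate}}

\medskip

Item (2) contains all abelian fibrations and all conic bundles, and item (5)
contains the hypersurfaces of degree $\leq n+2$ in $\C P^{n+1}$. Item (4) covers
every known irreducible hyperk\"ahler manifold. By the recent preprints
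\cite{EM,OA,EFGMS} it covers every one with $b_2\geq5$; we use those preprints
for nothing else.

Everything rests on the next theorem. An $\F$-structure is {\it adapted} to a
simple normal crossings divisor if its local actions preserve each component and
are complex linear on its normal bundle.

\medskip

\noindent{\bf Theorem D.} {\it Let $U$ be a smooth quasi-projective variety.
Suppose that some projective compactification of $U$, possibly an orbifold, has
simple normal crossings boundary and an $\F$-structure adapted to it. Let $X$ be
a smooth projective variety and $D\subset X$ a simple normal crossings divisor,
possibly empty, such that $U$ is a dense Zariski open subset of $X-D$. Then $X$
has an $\F$-structure adapted to $D$.}

\medskip

The idea is that near one invariant divisor all the local actions can be
exchanged for the rotation about that divisor. This rotation fixes every centre
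inside the divisor, so we can blow up. If the divisor is exceptional, the
rotation descends, so we can blow down. Weak factorization \cite{AKMW,W} reduces
the theorem to these two moves.

We do not prove that every projective manifold which is not of general type has
an $\F$-structure. Arbitrary Fano and Calabi--Yau manifolds, and fibrations with
such fibres, are not covered. Nor do we settle the question, raised in
\cite{PP3}, of whether every simply connected closed manifold of dimension
$\geq5$ collapses with curvature bounded from below.

Section 2 deduces Theorem A from Theorem D and from constructions carried out in
Section 3. Theorems D, B and C are proved in Sections 4, 5 and 6 respectively. A
lemma on collars is left to the appendix.

\section{$\F$-structures and projective manifolds}

We fix the definitions and then prove Theorem A, assuming the results of the next
two sections. Orbifolds are effective. They, and manifolds with corners, occur
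only in intermediate steps.

\begin{Definition}\label{def}
An {\it $\F$-structure} on a compact orbifold $M$, possibly with corners, is a
finite family of pairs $(\chi_i,\fa_i)$ with the following properties.
\begin{enumerate}
\item The $\chi_i:M\to[0,\infty)$ are smooth, and the sets $V_i=\{\chi_i>0\}$
cover $M$.
\item $\fa_i$ is a locally constant sheaf of vector fields on $V_i$, tangent to
the faces of $M$. Each component of $V_i$ has a connected finite Galois covering
on which $\fa_i$ becomes the Lie algebra of a non-trivial torus action.
\item Sections of $\fa_i$ annihilate every $\chi_j$ and commute with the sections
of every $\fa_j$.
\end{enumerate}
It is a {\it $\T$-structure} if no coverings are needed. We say that the
structure is {\it invariant} under a vector field if that field annihilates the
$\chi_i$ and commutes with the sections of the $\fa_i$.
\end{Definition}

On a closed manifold this gives an $\F$-structure in the usual sense
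\cite{PP1,PP3}. Indeed, finitely many components of the $V_i$ cover $M$, and
their intersections are invariant by (3). After replacing the tori by finite
covers, the actions lift to commuting actions on the common coverings of these
intersections. The functions $\chi_i$ are a convenience: we may multiply them by
non-negative invariant functions, provided that (1) still holds.

\begin{Theorem}[\cite{PP1}]\label{pp}
A closed manifold with an $\F$-structure has ${\bf h}=0$ and collapses with
curvature bounded from below.
\end{Theorem}

By a {\it pair} $(X,D)$ we mean a smooth projective variety $X$, or an algebraic
orbifold with projective coarse space, together with a divisor
$D=D_1+\dots+D_m$. The $D_k$ are smooth, not necessarily connected, and meet
transversally. We call them the components of $D$. A real vector field $v$ is
{\it adapted} if it is tangent to each $D_k$ and its flow is complex linear on
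the normal bundle of $D_k$. In holomorphic coordinates with $D_k=\{z_k=0\}$ this
says that
\[ v(z_k)=\frac{\partial\, v(z_k)}{\partial\bar z_k}=0\quad\mbox{along }D_k. \]
The condition may be checked on a dense open subset of $D_k$. It is preserved by
sums, by multiplication by real smooth functions and by flows of adapted fields.
An $\F$-structure is adapted if its vector fields are.

\begin{Definition}
A smooth variety $U$ is {\it collapsible} if $U=X-D$ for some pair $(X,D)$ with
an adapted $\F$-structure.
\end{Definition}

By Theorem D with empty divisor, Theorem A is a consequence of:

\begin{Proposition}\label{open}
An open set $U$ as in Theorem A has a collapsible dense Zariski open subset.
\end{Proposition}

\begin{proof}
Case (2) is Lemma \ref{abelian} below. In case (1) we are free to shrink $B$, so
it is enough to work over $k=\C(B)$. Replacing $k$ by its algebraic closure in
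$\C(U)$, we may suppose that the generic fibre $U_k$ is geometrically
irreducible. Dividing by the kernel of the action, we obtain a non-trivial
connected $k$-group $G$ acting faithfully on $U_k$. We are in characteristic
zero, so by Chevalley's structure theorem $G$ contains a non-trivial $k$-torus,
or contains ${\mathbb G}_a$, or is an abelian variety.

The first possibility is treated in Lemma \ref{torus}. For the other two we use
Rosenlicht's theorem \cite{R} that some invariant dense open set has a geometric
quotient. For ${\mathbb G}_a$ the quotient map is generically a trivial torsor.
Thus $U$ contains an open set $\C^*\times B_1$, and Lemma \ref{torus} applies
again. For an abelian variety the orbits are abelian varieties, so the quotient
map is smooth and proper over a dense open set, and we are in case (2).
\end{proof}

\section{Construction of $\F$-structures}

Here we produce one good compactification for each of the two basic kinds of
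action. A {\it semiabelian scheme} is a smooth separated commutative group scheme
whose fibres are extensions of abelian varieties by algebraic tori.

\subsection{Semiabelian schemes}

\begin{Lemma}\label{semi}
Let $S$ be a smooth projective variety and let $G\to S$ be a semiabelian scheme
of positive relative dimension, acting on a projective $S$-scheme $P$. Let
$U'\subset P$ be a smooth, irreducible, invariant open set which dominates $S$,
and suppose that its general fibre is connected and that the action on this fibre
is faithful. Let a finite group $\Gamma$ act compatibly on $S$, $G$ and $U'$, and
freely on $U'$. Then $U'/\Gamma$ is collapsible.
\end{Lemma}

\begin{proof}
We first make the compactification equivariant. For $\gamma\in\Gamma$ let
$P_\gamma$ be $P$, with its map to $S$ followed by $\gamma^{-1}$ and with
$g\in G$ acting as $\gamma(g)$. The map $u\mapsto(\gamma u)_\gamma$ embeds $U'$
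equivariantly in the fibre product of the $P_\gamma$ over $S$. Let $Y_0$ be the
closure of the image. The group $\Gamma$ acts on $Y_0$ by permuting the factors.
The scheme $G$ also acts, because it is smooth over $S$ and so $G\times_SY_0$ is
reduced and contains $G\times_SU'$ as a dense subset.

Take a log resolution $Y$ of $(Y_0,Y_0-U')$ which is functorial for smooth
morphisms \cite[Chapter 3]{K}. The action and the projection
$G\times_SY_0\to Y_0$ are both smooth, so the action of $G$ lifts to $Y$, as does
that of $\Gamma$. Now blow up the strata of the boundary in order of increasing
dimension. This is equivariant, and afterwards distinct boundary components in
the same $\Gamma$-orbit are disjoint. The orbifold $[Y/\Gamma]$, with its
boundary, is then a pair compactifying $U'/\Gamma$.

The exponential map ${\rm Lie}(G/S)\to G$ is a local biholomorphism over $S$. For
$s\in S$ its kernel $\Lambda_s\subset{\rm Lie}\,G_s$ is a non-zero discrete
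subgroup, since $G_s$ is semiabelian. Every element of $\Lambda_s$ extends
uniquely to a holomorphic section of the kernel over a small connected
neighbourhood $O_s$ of $s$. We choose $O_s$ invariant under the stabilizer
$\Gamma_s$ and disjoint from its other translates. Exponentiating real linear
combinations of these sections, we get an action of the compact torus
\[ K_s=(\Lambda_s\otimes\R)/\Lambda_s \]
on the part of $Y$ above $O_s$. The action is holomorphic and preserves the
boundary, so it is adapted. It is non-trivial on the general fibre, and by
uniqueness of the extensions it is normalized by $\Gamma_s$. It therefore defines
a sheaf $\fa_s$ as in Definition \ref{def} on an open subset of $[Y/\Gamma]$.

These sheaves commute with one another because $G$ is commutative, and they
annihilate all functions pulled back from $S$. Choose finitely many of the sets
$\Gamma O_s$ covering $S$. The pull-back of a $\Gamma$-invariant partition of
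unity subordinate to them provides the functions $\chi_i$.
\end{proof}

\subsection{Algebraic tori}
Let $k=\C(B)$, and suppose that a non-trivial $k$-torus acts faithfully on the
geometrically irreducible generic fibre of $U\to B$. The torus splits over a
Galois extension of $k$, with group $\Gamma$ say. After shrinking $B$, this
extension gives an unramified covering $B'\to B$, and $T=(\C^*)^r$ acts
faithfully on $U'=U\times_BB'$. The group $\Gamma$ acts compatibly on $T$ and
$U'$, and $U'/\Gamma=U$. By Sumihiro's theorem \cite{S}, $U'$ has a
$T$-equivariant projective completion. Lemma \ref{semi}, with $S$ a point, gives:

\begin{Lemma}\label{torus}
In this situation $U$ is collapsible after shrinking $B$.
\end{Lemma}

\subsection{Abelian fibrations}
Let $U\to B$ be as in case (2) of Theorem A, and put $k=\C(B)$. We shrink $B$
without comment. The geometric generic fibre is covered by an abelian variety,
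and the covering is defined over a finite extension of $k$. Spreading it out and
taking a Galois closure, we get a connected unramified Galois covering
$U'\to U$, with group $\Gamma$. Let $U'\to B'\to B$ be the Stein factorization.
Then $U'$ is a torsor under the abelian scheme $A={\rm Aut}^0(U'/B')$, and
$\Gamma$ acts compatibly on $B'$, $A$ and $U'$. All this persists, with a larger
$\Gamma$, if we replace $\C(B')$ by a larger finite Galois extension of $k$.

Choose a relatively ample effective divisor on $U'$. V. Alexeev
\cite[\S5.10]{A} proved that pairs consisting of an abelian torsor and an
effective ample divisor, of fixed dimension and degree, belong to a proper moduli
stack. An object of this stack over $S$ is a semiabelian scheme $G\to S$ acting
on a flat projective $S$-scheme $P$, together with a divisor on $P$. By Chow's
lemma for stacks \cite{O}, the stack is the image of a projective scheme. Hence,
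after enlarging $\C(B')$, there is a projective variety $S\supset B'$ over which
$A$ and $U'$ extend to such $G$ and $P$.

Replace $S$ by an equivariant resolution of the closure of $B'$ in the product of
the $\Gamma$-conjugates of $S$, and pull back $G$ and $P$. Now $S$ is smooth and
$\Gamma$ acts on it. A homomorphism of semiabelian schemes given over a dense
open subset of a normal base extends uniquely \cite[I.2.7]{FC}, so $\Gamma$ acts
on $G$. Lemma \ref{semi} applies, and we have shown:

\begin{Lemma}\label{abelian}
In case {\rm(2)} of Theorem A, $U$ is collapsible after shrinking $B$.
\end{Lemma}

\section{Blowing up and blowing down}

This section contains the proof of Theorem D. Each modification that we need
replaces one filling of a real blow-up by another, so we begin with those.

\subsection{Real blow-ups}
Let $(X,D)$ be a pair and $J$ a set of indices. The {\it real blow-up} $W$ along
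the $D_j$, $j\in J$, is obtained by replacing each local equation $z_j$ by polar
coordinates $(|z_j|,\arg z_j)$. It has faces $W_j=\{|z_j|=0\}$. On $W_j$ the
field $a_j=\partial/\partial\arg z_j$ does not depend on the coordinates: it
generates scalar multiplication in the normal circle bundle. On $W$, the word
``adapted'' refers to the preimages of the remaining $D_k$.

We call an $\F$-structure on $W$ {\it rotational} if it is adapted and its
restriction to each $W_j$ is invariant under $a_j$. An adapted $\F$-structure on
$X$ lifts to a rotational one on $W$, because its actions are complex linear on
the normal bundles.

A {\it collar system} consists of adapted vector fields $v_j,a_j$ defined near
$W_j$, for $j\in J$, such that:
\begin{enumerate}
\item $v_j$ points inwards along $W_j$ and is tangent to the other faces;
\item $a_j$ extends the field given on $W_j$ and commutes with $v_j$;
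\item for $k\neq j$, the fields $v_j,a_j$ commute with $v_k,a_k$ near
$W_j\cap W_k$.
\end{enumerate}
The flow of $v_j$ identifies a neighbourhood of $W_j$ with
$W_j\times[0,\varepsilon)$, and we write $r_j$ for the second coordinate. It is
annihilated by $a_j$, and near $W_j\cap W_k$ also by $v_k$ and $a_k$. If $J$ has
one element, any adapted inward field $v$ determines a collar system $(v,a)$.

The following lemma is proved in the appendix.

\begin{Lemma}\label{collar}
{\rm(a)} The real blow-up of a complex manifold along all the components of a
compact simple normal crossings divisor has a collar system.

{\rm(b)} Let $W$ be a real blow-up of a pair, with a collar system. If $W$ has a
rotational $\F$-structure, then it has one which is invariant under $v_j$ and
$a_j$ near $W_j$, for every $j\in J$.
\end{Lemma}

With only one face we can discard all the old actions near it.

\begin{Lemma}\label{single}
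Suppose that $J$ has one element and that $W$ has a rotational $\F$-structure.
For any collar system $(v,a)$ there is a rotational $\F$-structure which near
$\partial W$ consists of the single pair $(1,\R a)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{collar} we may assume invariance under $v$ and $a$ on
$\{r<3\varepsilon\}$. There $r$ is an invariant function. Add the pair
$(\chi(r),\R a)$, where $\chi=1$ on $[0,\varepsilon]$ and $\chi=0$ beyond
$2\varepsilon$. Then multiply the old $\chi_i$ by a function of $r$ which is $0$
near $r=0$ and $1$ for $r\geq\varepsilon$.
\end{proof}

\subsection{Changing the filling}
A {\it centre} in $(X,D)$ is a smooth closed subvariety (or suborbifold) $Z$ of
one of two kinds. Either $Z$ is a component of $D$, or $Z$ has codimension
$\geq2$ and normal crossings with $D$. The latter means that in suitable local
coordinates $Z$ and all the $D_k$ are coordinate subspaces.

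Let $Y$ be the blow-up of $X$ along $Z$, let $E$ be the exceptional divisor, and
let $D_Y$ consist of $E$ and the strict transforms of the $D_k$. When $Z$ is a
component of $D$ we understand $(Y,D_Y)=(X,D)$ and $E=Z$. Write $W_Z$ for the
real blow-up of $Y$ along $E$. It is also the space obtained from $X$ by
replacing $Z$ with its normal sphere bundle, since transversally to $Z$ both are
$S^{2c-1}\times[0,\infty)$, where $c$ is the codimension. In both descriptions
the circle action on the boundary is scalar multiplication.

\begin{Lemma}\label{fill}
If $W_Z$ has a rotational $\F$-structure, then $(X,D)$ has an adapted
$\F$-structure. It can be chosen to consist near $Z$ of a single circle action,
which fixes $Z$ and has complex linear derivative along $Z$.
\end{Lemma}

\begin{proof}
In each coordinate chart as above take the real Euler field of the coordinates
which vanish on $Z$, averaged over the local group if $X$ is an orbifold. A
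partition of unity combines these fields into an adapted field $\mathcal E$ which
vanishes on $Z$. Its linearization along $Z$ is a complex linear projection of
$TX|_Z$ with kernel $TZ$.

Let $\nu$ be the normal bundle of $Z$. By the linearization theorem for such
fields \cite{BLM}, there is a unique germ of tubular neighbourhood
$\psi:\nu\to X$ which carries the Euler field of $\nu$ to $\mathcal E$. By
uniqueness this also holds on orbifolds. The derivative of $\psi$ along $Z$ maps
$\nu$ onto the image of the projection, so it is complex linear.

Let $r$ be a Hermitian norm on $\nu$. In polar coordinates $\psi$ is a collar of
$W_Z$. Its inward field is $v=\mathcal E/r$, which is adapted. The corresponding
field $a$ generates scalar multiplication in $\nu$, transported by $\psi$. Apply
Lemma \ref{single} to this collar and restrict the structure to the interior
$X-Z$ of $W_Z$. Near $Z$ only scalar multiplication remains. It extends smoothly
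over $Z$ and has the stated properties.
\end{proof}

\begin{Proposition}\label{blow}
Let $Z$ be a centre in $(X,D)$.

{\rm(a)} If $(Y,D_Y)$ has an adapted $\F$-structure, so does $(X,D)$.

{\rm(b)} The converse holds if $Z\subset D$.
\end{Proposition}

\begin{proof}
For (a), lift the structure from $Y$ to $W_Z$ and apply Lemma \ref{fill}.

For (b) we may suppose that $Z$ is connected, and hence contained in one
component $D_1$. Lift the structure to $W_{D_1}$ and apply Lemma \ref{fill} with
centre $D_1$. Near $D_1$ the new structure is a single circle action, which fixes
$Z$ and is complex linear on the normal bundle of $Z$. It therefore lifts to a
rotational structure on $W_Z$. Since $W_Z$ is also the space $W_E$ of the pair
$(Y,D_Y)$, Lemma \ref{fill} for that pair and the centre $E$ finishes the proof.
\end{proof}

The {\it $q$-th root} of $(X,D)$ along a component $D_1$ is the orbifold pair
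$(X',D')$ obtained by replacing the local equation $z_1$ by a coordinate $w$ with
$w^q=z_1$. It agrees with $X$ outside $D_1$.

\begin{Proposition}\label{root}
$(X',D')$ has an adapted $\F$-structure if and only if $(X,D)$ has one.
\end{Proposition}

\begin{proof}
Let $W$ and $W'$ be the real blow-ups along $D_1$ and $D_1'$. They have the same
interior and the same boundary. They differ only in that the radial coordinate is
$|z_1|$ on $W$ and $|z_1|^{1/q}$ on $W'$.

Let $c(x,r)$ be the collar of $W$ defined by an adapted inward field. Along it
$|z_1|=r\,u(x,r)$, with $u$ smooth and positive. Then $c'(x,r)=c(x,r^q)$ is a
smooth collar of $W'$, since along it $|z_1|^{1/q}=r\,u(x,r^q)^{1/q}$. In the
interior the inward fields of $c$ and $c'$ are proportional, so both are adapted.
Their fields $a$ agree up to the factor $q$. Consequently the structure given by
Lemma \ref{single} on either of $W,W'$ is also a rotational structure on the
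other. Now use Lemma \ref{fill}.
\end{proof}

\subsection{Birational invariance}

\begin{proof}[Proof of Theorem D]
Write $U=X_0-D_0$, where $(X_0,D_0)$ is a pair with an adapted $\F$-structure.

We first remove the orbifold points. The local group at $x\in X_0$ acts on the
normal line of each component of $D_0$ through $x$. If an element acts trivially
on all these lines, its fixed locus in the orbifold chart is transverse to each
of these components, and so meets the preimage of $U$. Since $U$ is a variety,
the element is trivial. Thus all local groups are abelian.

We can therefore apply D. Bergh's destackification theorem
\cite[Theorem 1.2]{B}. It provides a sequence of blow-ups along smooth centres
having normal crossings with the boundary, and of roots along boundary
components. The last pair in the sequence is obtained, by taking roots along
boundary components, from a pair $(X_1,D^1)$ in which $X_1$ is a smooth variety.
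The sequence is functorial, so it does not modify $U$, and $U=X_1-D^1$. By
Propositions \ref{blow} and \ref{root}, $(X_1,D^1)$ has an adapted
$\F$-structure.

Next, principalize the ideal of $X-U$ \cite[Chapter 3]{K}. This gives a sequence
of blow-ups $X_2\to\dots\to X$ along smooth centres disjoint from $U$, such that
$D^2=X_2-U$ is a simple normal crossings divisor. Each centre has normal
crossings with the union of the preimage of $D$ and the earlier exceptional
divisors.

The pairs $(X_1,D^1)$ and $(X_2,D^2)$ compactify the same variety. By the weak
factorization theorem (\cite[Theorem 0.3.1]{AKMW}, \cite{W}) they are joined by a
chain of blow-ups and blow-downs of simple normal crossings compactifications of
$U$. The centres are smooth, lie in the boundary and have normal crossings with
it. By Proposition \ref{blow}, $(X_2,D^2)$ has an adapted $\F$-structure.

A structure adapted to a divisor is adapted to any sum of its components. So we
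may apply Proposition \ref{blow}(a) to each step of $X_2\to\dots\to X$, and we
arrive at $(X,D)$.
\end{proof}

\begin{Remark}\label{T}
The only actions added in this section are circle actions which need no covering.
Hence, if we start from a $\T$-structure on a variety, we end with a
$\T$-structure.
\end{Remark}

\section{Semistable degenerations}

We describe the nearby fibre inside the real blow-up of the total space, as in
the work of N. A'Campo \cite{AC} and C.H. Clemens \cite{C}. The vanishing tori
will connect the structures on the different components.

\begin{proof}[Proof of Theorem B]
Let $\cW$ be the real blow-up of $\cX$ along all the $X_i$. Choose a collar
system on it by Lemma \ref{collar}(a). Take $\delta>0$ so small that all its
commutation relations hold on the collars $\{r_i<2\delta\}$. Outside such a
collar we put $r_i=\infty$.

\medskip

{\it Step 1: a model of the nearby fibre.} Locally $t=z_1\cdots z_k$, so
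$\theta=t/|t|$ extends smoothly to $\cW$, and $a_i\theta=\sqrt{-1}\,\theta$ on
$\cW_i$. Let $\rho_i:\cW\to\cW$ change only the coordinate $r_i$, send
$\{r_i\leq\delta\}$ to $\cW_i$, and be the identity for $r_i\geq3\delta/2$. Let
$\lambda$ be a non-decreasing smooth function with $\lambda(r)=r$ for
$r\leq\delta$, constant for $r\geq3\delta/2$. Put
\[ \tau=\Big(\prod_i\lambda(r_i)\Big)\;\theta\circ\rho_1\circ\dots\circ\rho_m. \]
On $\{r_i<\delta\}$ we have
\begin{equation}\label{tau}
r_iv_i\tau=\tau,\qquad a_i\tau=\sqrt{-1}\,\tau.
\end{equation}
The $\rho_i$ are homotopic to the identity, so $t=\tau e^w$ for a smooth complex
function $w$ on $\cW$. Moreover $a_i({\rm Im}\,w)=0$ on $\cW_i$.

Set $\tau_s=\tau e^{sw}$ for $0\leq s\leq1$. The functions $r_iv_i\log\tau_s$ and
$a_i\log\tau_s$ extend continuously to $\cW_i$. There the first equals $1$ and
the second has imaginary part $1$. Hence there is a compact neighbourhood of
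$\partial\cW$ in which every $\tau_s$ is a submersion away from $\partial\cW$.
For small $\eta>0$ the level sets $\{\tau_s=\eta\}$ do not meet the frontier of
this neighbourhood. By Ehresmann's theorem, $t^{-1}(\eta)$ is diffeomorphic to
the level set $N=\{\tau=\eta\}$ in it.

\medskip

{\it Step 2: the components.} Let $\widehat X_i$ be the real blow-up of $X_i$
along the divisors $X_i\cap X_j$. It is the quotient of $\cW_i$ by the circle
$a_i$, so the collar gives a projection
\[ p_i:\{r_i<\delta\}\to\widehat X_i \]
with fibre $S^1\times[0,\delta)$. The fields $v_j,a_j$ with $j\neq i$ descend to
a collar system on $\widehat X_i$. By Proposition \ref{open} and Theorem D, $X_i$
has an $\F$-structure adapted to $\sum_{j\neq i}X_i\cap X_j$. By Lemma
\ref{collar}(b), there are then $0<c<\delta/2$ and $\F$-structures $\F_i$ on
$\widehat X_i$ which are invariant under $v_j$ and $a_j$ on $\{r_j<2c\}$.

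Let $Q_i\subset\widehat X_i$ be the set where $r_j>c/8$ for all $j\neq i$, and
put $N_i=N\cap p_i^{-1}(Q_i)$. Take $\eta$ small. Then every point of $N$ has
some $r_i<c/8$. By (\ref{tau}), $p_i:N_i\to Q_i$ is a diffeomorphism, and
$r_i<c/8$ on $N_i$. In particular the $N_i$ are disjoint.

\medskip

{\it Step 3: the structure.} Choose smooth functions $\mu,\sigma\geq0$ as
follows. The function $\mu$ vanishes exactly on $[0,c/4]$ and equals $1$ on
$[c,\infty]$. The function $\sigma$ equals $1$ on $[0,c/2]$ and vanishes on
$[c,\infty]$. We place two kinds of pairs on $N$.
\begin{enumerate}
\item The pairs of $\F_i$, with their functions multiplied by
$\prod_{j\neq i}\mu(r_j)$, transported to $N_i$ by $p_i$. These functions have
compact support in $N_i$.
\item For $j\neq k$, the pair $(\sigma(r_j)\sigma(r_k),\,\R(a_j-a_k))$. The field
$a_j-a_k$ generates a circle action, which preserves $N$ by (\ref{tau}).
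\end{enumerate}
Consider a point with $r_i<c/8$. If $r_j>c/4$ for all $j\neq i$, it is covered by
a pair of the first kind, and otherwise by a pair of the second kind.

Pairs of the second kind satisfy condition (3) of Definition \ref{def} among
themselves, by the properties of a collar system. On $N_i$ we have
$\sigma(r_i)=1$, and $p_i$ carries $a_j-a_i$ to $a_j$, and $a_j-a_k$ to $a_j-a_k$
for $j,k\neq i$. Where $r_j<2c$, the structure $\F_i$ is invariant under $a_j$
and annihilates $r_j$. So condition (3) holds for all the pairs, and $N$ has an
$\F$-structure.
\end{proof}

\section{Entropy of projective manifolds}

We now go through the items of Theorem C. By Theorem \ref{pp} it is enough to
find an $\F$-structure in each case.

\subsection{Fibrations}
In item (2), $X$ has a dense open subset which is smooth and proper over a
variety $B$. The Lie algebra of the automorphism group of the generic fibre is
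its space of vector fields, which is non-zero. The identity component of this
group spreads out over a dense open subset of $B$, and Theorem A applies.

\subsection{Kodaira dimension $n-1$}
Let $\pi:\widetilde X\to X$ be a smooth birational model on which the Iitaka
fibration is a morphism. Its general fibre $C$ is a curve of genus one. Write
$K_{\widetilde X}=\pi^*K_X+\sum e_iE_i$, where the $E_i$ are the exceptional
divisors and all $e_i>0$. Then
\[ 0=K_{\widetilde X}\cdot C=\pi^*K_X\cdot C+\sum e_i\,E_i\cdot C. \]
Each term on the right is non-negative, because a multiple of $K_X$ is effective
and $C$ is general. So $C$ misses $\bigcup E_i$, which is the whole exceptional
locus since $X$ is smooth. The fibration is therefore almost holomorphic on $X$,
and item (1) follows from item (2). The argument applies equally to any $X$ with
$\kappa\geq0$ which is birational to a fibration in curves of genus one.

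\subsection{Blow-ups}
Let $X\to V$ be as in item (3). It is an isomorphism over $V-Z$, for a closed set
$Z$ of codimension $\geq2$. The closure of $\C^*\cdot Z$ has codimension $\geq1$.
Its complement is an invariant open subset of $V$ which is also an open subset of
$X$, and Theorem A applies with $B$ a point. No finite group intervenes, so by
Remark \ref{T} we obtain a $\T$-structure.

\subsection{Hyperk\"ahler manifolds}
The general fibre of a Lagrangian fibration on a projective hyperk\"ahler
manifold is an abelian variety, and deformation equivalent manifolds are
diffeomorphic. Thus item (4) follows from item (2).

When $b_2\geq5$, the Beauville--Bogomolov form of an irreducible hyperk\"ahler
manifold represents zero. The SYZ conjecture, proved in \cite{EM} and \cite{OA},
then gives a deformation with a Lagrangian fibration. It can be taken projective
by \cite[Corollary A.3]{EFGMS}.

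\subsection{Hypersurfaces}
Let $V$ be the toric variety of item (5) and let $x_i$ be the section defining
$D_i$. All smooth members of the system are diffeomorphic. Choose a member
$\{F=0\}$ transverse to all the torus orbits, and consider
\[ \{tF+x_1\cdots x_d=0\}\subset V\times\Delta. \]
Near the central fibre, this family satisfies the smoothness and normal crossings
conditions of Theorem B except at points where $F$ and at least two of the $x_i$
vanish. There it has the equation $tf+x_1\cdots x_k=0$, with $f,x_1,\dots,x_k$
part of a coordinate system on $V$.

Blow up the components of the central fibre one after another. The first one,
$\{t=x_1=0\}$, gives two charts. In the chart $x_1=tx_1'$ we can solve for $f$,
so the total space is smooth and $t$ is a coordinate. In the chart $t=x_1t'$ the
equation becomes $t'f+x_2\cdots x_k=0$, which has the same form with $k$ lowered
by one. By induction we reach a smooth total space on which $t$ is locally a
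product of distinct coordinates, one for each component through the point.

Nothing has changed outside the double locus of the central fibre. So each
component still contains the open torus orbit of $D_i$, and this orbit misses the
other components. Theorem B gives item (5). By Remark \ref{T} and Step 3 of
Section 5, the structure is in fact a $\T$-structure. The proof of Theorem C is
complete.

\section{Appendix: Proof of Lemma \ref{collar}}

\begin{proof}[Proof of {\rm(a)}]
We construct $v_1,v_2,\dots$ in turn, as fields on all of $W$. We require that
$v_j$ point inwards along $W_j$; that for $k\neq j$ it be tangent to $W_k$ and
commute with $a_k$ on $W_k$; and that for $k<j$ it commute with $v_k$ near $W_k$.

Combine the local fields $\partial/\partial|z_j|$ by a partition of unity pulled
back from the complex manifold. The resulting field $v$ has the first two
properties. For $k=1,\dots,j-1$ in turn, let $\tilde v$ be the extension of
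$v|_{W_k}$ which is invariant under $v_k$, and replace $v$ by
\[ \beta(r_k)\,\tilde v+(1-\beta(r_k))\,v, \]
where $\beta$ equals $1$ near $0$ and has small support. This achieves
$[v,v_k]=0$ near $W_k$. It keeps the properties already obtained, because $v_k$
is tangent to the other faces, commutes with $a_l$ on $W_l$ for $l\neq k$, and
commutes with $v_l$ near $W_l$ for $l<k$. The result is $v_j$.

Finally extend $a_j$ by the flow of $v_j$. Near $W_j\cap W_k$ the fields $a_j$
and $v_k$ are invariant under $v_j$ and commute on $W_j$, so they commute.
Likewise $a_j$ and $a_k$ are invariant under both $v_j$ and $v_k$ and commute on
$W_j\cap W_k$, so they commute near it.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
We treat one face at a time. Suppose that we have a rotational structure
$(\chi_i,\fa_i)$ which is invariant under $v_k$ and $a_k$ near $W_k$ for all
$k<j$. Its vector fields then annihilate $r_k$ near $W_k$ for these $k$.

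Call a vector field on $W$ {\it good} if it is adapted; if for $k\neq j$ it is
tangent to $W_k$ and commutes with $a_k$ on $W_k$; and if for $k<j$ it commutes
with $v_k$ and $a_k$ near $W_k$. These conditions are linear. After
multiplication by a cut-off function of $r_j$, the field $v_j$ is good.

\medskip

{\it Averaging.} This is the usual procedure of \cite{CG}. Choose $b>0$ such that
the sets $\{\chi_i>2b\}$ cover $W$. Let $\varphi:\R\to[0,1]$ vanish on $[0,b/2]$
and equal $1$ on $[b,\infty)$. For a vector field $v$ let ${\rm Av}_i\,v$ be its
average on $V_i$ under the local torus actions, and put
\[ A_iv=\varphi(\chi_i)\,{\rm Av}_i\,v+(1-\varphi(\chi_i))\,v. \]
The field $A_iv$ commutes with $\fa_i$ on $\{\chi_i>b\}$. By condition (3) of
Definition \ref{def}, the other operators $A_l$ preserve this property. By our
assumptions on the structure, each $A_i$ preserves good fields and fields
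pointing inwards along $W_j$. Let $v'$ be the result of applying all the $A_i$ to
$v_j$. Replace $\chi_i$ by $\ell(\chi_i)$, where $\ell\geq0$ is smooth and
vanishes exactly on $[0,b]$. Now $v'$ commutes with every $\fa_i$.

\medskip

{\it Isotopy.} For $0\leq s\leq1$ let $c_s:W_j\times[0,\varepsilon)\to W$ be the
collar defined by the good field $(1-s)v'+sv_j$. The time-dependent field
$(\partial_sc_s)\circ c_s^{-1}$ is defined near $W_j$ and vanishes on $W_j$. Each
map $c_s\circ c_{s'}^{-1}$ preserves the faces, the remaining divisors with their
complex normal bundles, and the fields $a_k,v_k$ occurring in the definition of
``good''. So the time-dependent field is good once it is cut off by a function of
$r_j$.

Its time-one map $\Phi$ satisfies $\Phi\circ c_0=c_1$ near $W_j$. Transport the
structure by $\Phi$. It keeps all its earlier properties, and its vector fields
now commute with $v_j$ near $W_j$.

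\medskip

{\it The functions.} Choose $b$ and $\ell$ again as above, for the new structure.
Let $\rho:W\to W$ change only the coordinate $r_j$, preserve
$\{r_j\leq\varepsilon\}$, send $\{r_j\leq\varepsilon/2\}$ to $W_j$, and be the
identity for $r_j\geq\varepsilon$. Put $\chi_i'=\ell(\chi_i\circ\rho)$.

For small $\varepsilon$ the sets $V_i'=\{\chi_i'>0\}$ cover $W$. Also, by uniform
continuity, a segment $\{x\}\times[0,\varepsilon]$ of the collar which meets
$V_i'$ lies entirely in $V_i$. Along such segments $\fa_i$ is the product
extension of its restriction to $W_j$. It follows that on $V_i'$ the sheaf
$\fa_i$ annihilates every $\chi_l'$, and that it commutes with $a_j$ near $W_j$.
The $\chi_i'$ are annihilated by $v_j$ and $a_j$ on $\{r_j<\varepsilon/2\}$.
Since $\rho$ commutes with the flows of $v_k$ and $a_k$ near $W_k$ for $k\neq j$,
the earlier properties persist. Thus $(\chi_i',\fa_i)$ is a rotational structure
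which is invariant under $v_k$ and $a_k$ near $W_k$ for all $k\leq j$. This
completes the induction.
\end{proof}

\end{document}
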